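# Optimal Work Extraction from Quantum Batteries in Logarithmic Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum systems that are individually passive can deliver work when processed together, and for many cells this work is fixed by their von Neumann entropy. How long the extraction takes, and whether speed requires entanglement, has remained unclear. This article answers both questions for protocols made of two-body gates between arbitrary pairs of cells. Unless the cells can be rotated into a Gibbs state one by one, coming within $\epsilon$ per cell of the thermodynamic bound takes circuit depth $\Theta(\log(1/\epsilon))$. The lower bound holds for all quantum circuits. The matching protocol uses no auxiliary systems and keeps the battery separable at every instant, so entanglement can improve the power by at most a constant factor. In depth $O(\log N)$, the same construction converts $N$ copies of a state into $N-o(N)$ copies of any other state of equal entropy, and performs algorithmic cooling at the Shannon limit.

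**Contents**

1. Introduction
2. Work Extraction with Two-Body Gates
3. Limits on the Speed of Work Extraction
4. Reversible Coding in Logarithmic Depth
5. The Work Extraction Protocol
6. Discussion and Open Questions

## 1. Introduction

A recurring question in quantum thermodynamics is how much time must be paid to approach the limits set by the second law [1]. *Quantum batteries* pose it in a simple form. A passive cell yields no work under any unitary, yet many copies of it generally do [2]. Alicki and Fannes determined the work per cell in the many-copy limit, and left open what can be achieved with realistic controls [3]. Hovhannisyan et al. showed that all the work can be extracted without creating entanglement, at the price of more operations [4]. Their protocol is a sequence of exponentially many $N$-body transpositions. The resulting suggestion, that entanglement is what buys power, is discussed in the section on correlations, work extraction and power of the review [1].

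The question has since been approached from several directions. For charging, global interactions give a speed-up [5], whose size is limited by the order of the interactions [6]. Restrictions on work extraction have been studied for bounded circuit complexity [7, 8], Clifford operations [9] and local controls [10]. A closely related task is reversible data compression. With clean workspace, compression at the entropy rate takes $O(N^3)$ gates [11], later improved to a quasi-linear number [12], and a Huffman code can be applied in polylogarithmic depth [13]. Schulman and Vazirani showed that the optimal cooling yield is attainable without clean workspace [14]. To our knowledge, none of these works gives a logarithmic-depth protocol that reaches the entropic limit, or a lower bound on the depth needed to approach the Alicki–Fannes bound.

This article provides both. The work left behind by the best circuit of two-body gates decays exponentially with its depth and no faster, and the optimal order is reached without entanglement.

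Section 2 introduces the setting and states the results, and Section 3 proves the lower bound. Section 4 constructs a reversible code of logarithmic depth, which Section 5 turns into a work extraction protocol. Finally, Section 6 lists the questions that remain open.

## 2. Work Extraction with Two-Body Gates

This section recalls the Alicki–Fannes bound, defines the work deficit of a protocol and states how it depends on depth.

### 2.1 Passive states and the Alicki–Fannes bound

A battery consists of $N$ cells with $d$ levels, each with Hamiltonian $H$ and initial state $\sigma$. A unitary $V$ produces the state $\rho=V\sigma^{\otimes N}V^\dagger$ and extracts the average work
$$\langle W_{\rm ext}\rangle=N\,\mathrm{tr}[H\sigma]-\sum_{j=1}^N\mathrm{tr}[H\rho_j],$$
where $\rho_j$ is the marginal of cell $j$. We assume $\ln g_0<S(\sigma)<\ln d$, where $g_0$ is the ground state degeneracy. There is then a unique thermal state $\tau=e^{-\beta H}/\mathrm{tr}[e^{-\beta H}]$ with $0<\beta<\infty$ and $S(\tau)=S(\sigma)$. Since $V$ conserves entropy, the *work deficit* per cell is a relative entropy,
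$$\epsilon(V):=\mathrm{tr}[H(\sigma-\tau)]-\frac{\langle W_{\rm ext}\rangle}{N}=\frac{S[\rho\Vert\tau^{\otimes N}]}{\beta N}\ge0. \tag{1}$$
The result of [3] is that $\min_V\epsilon(V)\to0$ as $N\to\infty$.

If $\sigma$ and $\tau$ have the same spectrum, single-cell rotations achieve $\epsilon=0$. Otherwise the cells must be processed jointly. As an example, take energies $(0,E,2E)$ with populations $(\frac12,\frac12,0)$. One cell is passive, and so are two. With three cells, moving the population of $|111\rangle$ to $|200\rangle$ extracts the work $E/8$.

### 2.2 The optimal depth

A *circuit of depth* $D$ consists of $D$ layers of unitaries acting on disjoint single cells or pairs of cells. Any two cells may be paired. With controls of fixed strength each layer takes a bounded time, so $D$ measures the duration of the protocol. No bath, ancilla or measurement is used. We call a circuit *non-entangling* if its gates can be generated by two-body Hamiltonians of bounded strength under which the battery is fully separable at all times.

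**Theorem 1 (work and time).** *Suppose $\sigma$ and $\tau$ have different spectra. There are constants $c,C>0$, depending only on $\sigma$ and $H$, such that for all $N$ and $D$*
$$c\,2^{-16dD}\;\le\;\min_{V\text{ of depth }D}\epsilon(V)\;\le\;C\left(2^{-cD}+N^{-1/3}\right). \tag{2}$$
*The upper bound is achieved by a non-entangling circuit.*

For $N\ge(2C/\epsilon)^3$ and small $\epsilon$, the least depth that achieves deficit $\epsilon$ is therefore $\Theta(\log(1/\epsilon))$, whether or not entanglement is allowed. The upper bound comes from a more general statement.

**Theorem 2 (state conversion).** *Let $\sigma,\sigma'$ be states of a cell with $S(\sigma)=S(\sigma')$. For all large $N$ there is a non-entangling circuit of depth $O(\log N)$ that maps $\sigma^{\otimes N}$ to a state whose marginal on*
$$N'=N-O(\sqrt N\log^3N)$$
*of the cells is within trace distance $e^{-\Omega(\log^2N)}$ of $\sigma'^{\otimes N'}$.*

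To obtain the upper bound in (2), put $N_0=\min(N,\lfloor2^{c'D}\rfloor)$ for a small constant $c'$. Divide the battery into parts with between $N_0$ and $2N_0$ cells, and apply Theorem 2 with $\sigma'=\tau$ to all parts in parallel. The deficit is $O(N_0^{-1/2}\log^3N_0)=O(N_0^{-1/3})$. Small $N_0$ is covered by increasing $C$.

**Corollary 3 (algorithmic cooling).** *Given $N$ qubits in identical, independent states of entropy $h\in(0,1)$ bits, an ancilla-free circuit of depth $O(\log N)$ brings $N(1-h)-O(\sqrt N\log^3N)$ designated qubits jointly into the state $|0\cdots0\rangle$, with probability $1-e^{-\Omega(\log^2N)}$.*

## 3. Limits on the Speed of Work Extraction

In this section we prove the lower bound in (2). The idea is that a shallow circuit which nearly converts $\sigma$ into $\tau$ must also nearly convert slightly cooled versions of these states, whose entropies differ. Exact invariants of this kind are known for codings of classical stochastic processes [15]. Here a quantitative quantum version is needed. Standard entropy inequalities are used as stated in [16].

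### 3.1 Tilted states and light cones

For a state $\alpha$ define the *tilted state* $\alpha^{(s)}:=\alpha^{1+s}/\mathrm{tr}[\alpha^{1+s}]$. Tilting respects tensor products and unitary conjugation. For states $X,Y$ of any dimension and $0<s<1$,
$$\|X^{1+s}-Y^{1+s}\|_1\le2\|X-Y\|_1. \tag{3}$$
To see this, use
$$X^{1+s}=\frac{\sin\pi s}{\pi}\int_0^\infty u^{s-1}X^2(u+X)^{-1}\,\mathrm du.$$
With $x=X(u+X)^{-1}$ and $y=Y(u+Y)^{-1}$, the resolvent identity gives
$$X^2(u+X)^{-1}-Y^2(u+Y)^{-1}=x(X-Y)+(1-x)(X-Y)y.$$
The trace norm of this is at most $2\|X-Y\|_1/(1+u)$. Since $\int_0^\infty u^{s-1}(1+u)^{-1}\mathrm du=\pi/\sin\pi s$, Eq. (3) follows.

Write $j\in F(i)$, and equivalently $i\in B(j)$, if a path through the circuit leads from input cell $i$ to output cell $j$. These *light cones* contain at most $\Gamma:=2^D$ cells. If $A$ acts on a set $I$ of cells, then $VAV^\dagger$ acts on $F(I)$ and $V^\dagger AV$ acts on $B(I)$.

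**Lemma 1.** *Let $\alpha,\alpha'$ be states of a cell, $\varrho=V\alpha^{\otimes N}V^\dagger$ and $M=F(B(j))$. For $0<s<\Gamma^{-2}$,*
$$\Big\|\big(V(\alpha^{(s)})^{\otimes N}V^\dagger\big)_j-\alpha'^{(s)}\Big\|_1\le4d\,\big\|\varrho_M-\alpha'^{\otimes M}\big\|_1. \tag{4}$$

*Proof.* Put $I=B(j)$. The operators $VAV^\dagger$, with $A$ acting on $I$, form a full matrix algebra on $M$. The Hilbert space of $M$ therefore factorises so that $VAV^\dagger=A\otimes\mathbb I$.

An operator on the second factor commutes with this algebra, so it is the image under $V$ of an operator acting outside $I$. Because the input is a product state, $\varrho_M=\alpha^{\otimes I}\otimes\xi$ for some state $\xi$. Hence
$$(\varrho_M)^{(s)}=(\alpha^{(s)})^{\otimes I}\otimes\xi^{(s)}.$$
Observables of cell $j$ act on the first factor only. The marginal of $(\varrho_M)^{(s)}$ on cell $j$ is thus the first term in (4), while that of $(\alpha'^{\otimes M})^{(s)}$ is the second.

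Finally, $|M|\le\Gamma^2$ gives $\mathrm{tr}[(\alpha'^{\otimes M})^{1+s}]\ge d^{-s|M|}\ge1/d$. Combining (3) with $\|X/\mathrm{tr}X-Y/\mathrm{tr}Y\|_1\le2\|X-Y\|_1/\mathrm{tr}Y$, valid for positive $X,Y$, proves (4). ∎

### 3.2 Lower bound on the deficit

Consider sets $M_1,\dots,M_N$ of at most $\Gamma^3$ cells, such that each cell lies in at most $\Gamma^3$ of them. They can be split into at most $\Gamma^6$ families of disjoint sets. Relative entropy to a product state is superadditive, so by (1) each family satisfies $\sum_j S[\rho_{M_j}\Vert\tau^{\otimes M_j}]\le\beta N\epsilon$. Pinsker's inequality then gives
$$\frac1N\sum_j\|\rho_{M_j}-\tau^{\otimes M_j}\|_1\le\zeta:=\sqrt{2\Gamma^6\beta\epsilon}. \tag{5}$$

Apply Lemma 1 with $\alpha=\sigma$ and $\alpha'=\tau$, and use (5) with $M_j=F(B(j))$. The average single-cell marginal of $V(\sigma^{(s)})^{\otimes N}V^\dagger$ is then within $4d\zeta$ of $\tau^{(s)}$. By subadditivity and concavity, its entropy is at least $S(\sigma^{(s)})$. Fannes' inequality therefore yields
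$$S(\sigma^{(s)})\le S(\tau^{(s)})+C_d\sqrt\zeta,$$
where $C_d$ depends only on $d$.

Now apply Lemma 1 to $V^\dagger$, with $\alpha=\tau$, $\alpha'=\sigma$ and $M=B(F(i))$. Since $V$ maps operators on $M$ to operators on $F(M)$,
$$\big\|(V^\dagger\tau^{\otimes N}V)_M-\sigma^{\otimes M}\big\|_1\le\big\|\tau^{\otimes F(M)}-\rho_{F(M)}\big\|_1.$$
The sets $F(B(F(i)))$ satisfy the conditions for (5), so the opposite entropy inequality holds as well. Thus
$$\big|S(\sigma^{(s)})-S(\tau^{(s)})\big|\le C_d\,(2\Gamma^6\beta\epsilon)^{1/4}\qquad\text{for }0<s<\Gamma^{-2}. \tag{6}$$

It remains to bound the left side from below. As the spectra differ, $\mathrm{tr}[\sigma^a]-\mathrm{tr}[\tau^a]$ is a non-zero combination of at most $2d$ exponentials in $a$. By the Vandermonde determinant, its zero at $a=1$ has order at most $2d-1$. The same holds for $\psi(a)=\ln\mathrm{tr}[\sigma^a]-\ln\mathrm{tr}[\tau^a]$. With $a=1+s$,
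$$S(\sigma^{(s)})-S(\tau^{(s)})=-a^2\frac{\mathrm d}{\mathrm da}\frac{\psi(a)}a.$$
The modulus of this difference is therefore at least $c_1s^{2d-2}$ for $0<s\le s_0$, with constants $c_1>0$ and $s_0<1$. Taking $s=s_0\Gamma^{-2}$ in (6) gives
$$\epsilon\ge c\,\Gamma^{-(16d-10)},$$
which proves the lower bound in (2). Only the size of the light cones was used, so the argument also covers gates on $k$ cells, with $\Gamma=k^D$.

## 4. Reversible Coding in Logarithmic Depth

This section constructs a code that exchanges a memoryless source for fair bits at the entropy rate. Both directions must run in logarithmic depth, and they must use only linear workspace, because that workspace will later be borrowed from the battery. The code combines enumerative coding [17], the bits-back principle [18] and a local change of radix [19]. What is new is their arrangement to meet both constraints at once.

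From here on, logarithms are to base 2 and $[m]=\{0,\dots,m-1\}$. We fix a large $n$ and an integer $\lambda$ with $\log n\le\lambda\le2\log n$, and put $w=\lambda^2$. The symbol $\eta$ stands for any quantity bounded by $e^{-\Omega(\lambda^2)}$. Such bounds survive multiplication by a power of $n$.

### 4.1 Fast maps

A *classical gate* permutes the basis states of a bounded number of cells. A bit is stored in two levels of a cell. We call a map $f$ *fast* if a circuit of classical gates, of depth $O(\lambda)$ on $O(n)$ cells, performs
$$(x,0,0)\mapsto(x,f(x),0),$$
where the third register is workspace. A composition of boundedly many fast maps is fast, since intermediate results can be uncomputed [20].

We use the following standard facts about Boolean circuits of fan-in two [21, 22].

- Fan-out can be bounded at the cost of a constant factor in size and depth, plus a depth logarithmic in the number of outputs.
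- Addition, comparison, multiplication and division of $m$-bit integers take size $m(\log m)^{O(1)}$ and depth $(\log m)^{O(1)}$.
- All partial sums of $G$ integers with $m\ge\log G$ bits take size $O(Gm)$ and depth $O(\log G+\log m)$, by carry-save addition.
- Batcher's network sorts $G$ records with $O(\log^2G)$ layers of comparisons.

**Lemma 2.** *The following maps are fast.*

(a) *A map computed by a Boolean circuit of size $O(n)$ and depth $O(\lambda)$.*

(b) *A map acting separately on $O(n/Q)$ windows, each with $O(Q)$ input and output bits, by circuits of size $Q(\log Q)^{O(1)}$ and depth $(\log Q)^{O(1)}$, where $\lambda\le Q\le\lambda^{O(1)}$.*

(c) *Concatenating strings, or cutting a string into pieces, when the lengths are given multiples of $w$ and the registers have $O(n)$ bits in total.*

*Proof.* For (a), bound the fan-out, store the value of each gate in its own cell, copy the output and uncompute. For (b), do the same in $(\log Q)^{O(1)}$ successive batches of windows that share $O(n)$ cells of workspace. The total depth is $(\log\lambda)^{O(1)}=O(\lambda)$.

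For (c), divide the registers into $G=O(n/w)$ slots of $w$ bits, with $G$ a power of two. Concatenation moves an occupied slot $j$ to position $P(j)$, the number of occupied slots before it. We use a butterfly network, as in [23]. Its layer $i=0,\dots,\log G-1$ may exchange slots whose indices differ only in bit $i$. The invariant is that, before layer $i$, each item's position has the lowest $i$ bits of its destination and the remaining bits of its origin.

Consider an aligned range of $2^{i+1}$ slots whose right half starts at $m$. Items from the left half have destinations in $[P(m)-2^i,P(m))$, and items from the right half in $[P(m),P(m)+2^i)$. For a pair of slots in this range, let $v$ be the integer in the first interval that is congruent to their indices modulo $2^i$. The left slot can only hold the item destined for $v$, and the right slot only the item destined for $v+2^i$. Exchanging the pair exactly when $v\bmod2^{i+1}\ge2^i$ preserves the invariant.

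The $O(G\lambda)$ switch settings are thus computed from partial sums in size $O(G\lambda^2)=O(n)$ and depth $O(\lambda)$. Make $\lambda$ copies of each setting, which again takes $O(n)$ cells. Each copy controls the swaps of $\lambda$ of the $w=\lambda^2$ bits in a slot, and the $r$-th of these bits passes layer $i$ at time $i+r$. The network then runs in place, on a copy of the input, in depth $O(\lambda)$. Afterwards the settings are uncomputed. Cutting is the same network run backwards. ∎

### 4.2 Ranking of strings

We divide $n$ letters into $L=n/b$ blocks of length $b$, assuming that $b$ divides $n$. Here $b$ is a power of two with $\lambda^A\le b<2\lambda^A$. The constant $A$ is chosen so large that each of the arithmetic computations on $O(w)$-bit numbers below takes at most $b$ gates. The *type* $t$ of a string lists how often each letter occurs, and $c_t$ is the number of strings of that type.

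The next lemma follows the divide-and-conquer approach of [12].

**Lemma 3.** *The blocks of type $t$ can be given ranks in $[c_t]$ such that, given $t$, both the rank and its inverse are computed in size $b(\log b)^{O(1)}$ and depth $(\log b)^{O(1)}$.*

*Proof.* Let a string of length $2m$ have halves of types $t'$ and $t''=t-t'$, with ranks $r'$ and $r''$. Define its rank recursively as
$$r=O_t(t')+r'c_{t''}+r'',$$
where $O_t(t')$ counts the strings of type $t$ whose left half has a type lexicographically before $t'$. Numbering the letters $1,\dots,d$, we have $O_t(t')=\sum_{j<d}\sum_{v<t'_j}M_j(v)$, where
$$M_j(v)=\frac{(m!)^2\,(t_{j+1}+\dots+t_d)!}{(m-\sum_{i\le j}t'_i)!\,(m-\sum_{i\le j}t''_i)!\,\prod_{i\le j}t'_i!\,t''_i!\,\prod_{i>j}t_i!}$$
is evaluated with $t'_j=v$ and $t''_j=t_j-v$. It is zero if any argument is negative.

Consecutive non-zero terms $M_j(v)$ have a ratio of $O(\log b)$-bit integers. Their sum is therefore obtained from the first term and a product of $O(m)$ integer $2\times2$ matrices with $O(\log b)$-bit entries. Balanced product trees evaluate this product, and the factorials, in size $m(\log b)^{O(1)}$ and depth $(\log b)^{O(1)}$.

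To invert the rank, find $t'_1,\dots,t'_{d-1}$ in turn by binary search on these sums. One division then gives $r'$ and $r''$. The recursion has $\log b$ levels, each of total size $b(\log b)^{O(1)}$. ∎

### 4.3 Change of radix

A *near-bijection* between finite sets is a bijection between subsets that omit at most a fraction $\eta$ of each. It maps the uniform distribution to within $\eta$ of the uniform distribution, in total variation distance. The following is a data-dependent version of the technique of [19].

**Lemma 4.** *Let integers $2^{3w}\le a_i\le2^{6w}$, $i=1,\dots,L$, be given, together with $w$-bit fractional approximations $\ell_i$ satisfying $|\ell_i-\log a_i|\le2^{-w}$. There is a near-bijection, fast in both directions,*
$$[a_1]\times\dots\times[a_L]\;\longleftrightarrow\;\{0,1\}^{m_L}\times[s_L].$$
*Here $m_L$ is a multiple of $w$, $m_L=\sum_i\log a_i-O(w)$, and $s_L\le2^{2w}+1$.*

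*Proof.* Put $m_0=0$ and $s_0=1$. For $i\ge1$ define
$$\Lambda_i=\ell_1+\dots+\ell_i,\qquad m_i=w\lfloor\Lambda_i/w\rfloor-w,$$
and let $s_i$ be an integer within 1 of $2^{\Lambda_i-m_i}$. Since $w\le\Lambda_i-m_i<2w$, we have $a_i/s_i\ge2^{w-1}$ and
$$s_{i-1}\lfloor a_i/s_i\rfloor=2^{m_i-m_{i-1}}\big(1+O(2^{-w})\big). \tag{7}$$

Write each $z_i\in[a_i]$ as $z_i=z_i's_i+z_i''$ with $z_i''\in[s_i]$. With $z_0''=0$, form
$$v_i=z_i's_{i-1}+z_{i-1}''.$$
The map $(z_i)\mapsto((v_i),z_L'')$ is a bijection from $\prod_i[s_i\lfloor a_i/s_i\rfloor]$ to $\prod_i[s_{i-1}\lfloor a_i/s_i\rfloor]\times[s_L]$. By (7), these sets agree with $\prod_i[a_i]$ and $\prod_i[2^{m_i-m_{i-1}}]\times[s_L]$, respectively, up to a fraction $O(L2^{-w})$.

The $\Lambda_i$ are partial sums. The $s_i$ are computed from a truncated exponential series in size $w^{O(1)}$ and depth $(\log w)^{O(1)}$. Each $v_i$, and each $z_i$ in the inverse direction, involves only neighbouring indices. These steps are fast by Lemma 2(a), and the words $v_i$ are concatenated or separated by Lemma 2(c). ∎

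### 4.4 Exchanging a source for fair bits

Let $p$ be a distribution on $d$ letters with entropy $h>0$ bits. Let $K$ be the least multiple of $w$ with $K\ge nh+2\sqrt n\,\lambda$, and put $J=3w+\lceil4\sqrt n\,\lambda\rceil$. Both numbers depend on $p$ only through $h$.

**Lemma 5.** *There are fast maps*
$$\mathrm{Enc}_p:[d]^n\times\{0,1\}^J\to\{0,1\}^K,\qquad\mathrm{Dec}_p:\{0,1\}^K\to[d]^n\times\{0,1\}^J$$
*with the following properties. If $X\sim p^{\otimes n}$, $\Omega$ is independent and uniform, and $R=\mathrm{Enc}_p(X,\Omega)$, then:*

(i) *$R$ is within $\eta$ of the uniform distribution.*

(ii) *With probability $1-\eta$, the first component of $\mathrm{Dec}_p(R)$ is $X$, and $\mathrm{Enc}_p(\mathrm{Dec}_p(R))=R$.*

*Proof.* A block of type $t$ has probability $p^t:=\prod_ap_a^{t_a}$, so the type has probability $P_t=c_tp^t$. Call $t$ *admissible* if $P_t\ge2^{-w}$. For such $t$, let $k_t$ be the largest non-negative multiple of $w$ with $2^{k_t+w}\le c_t$, or $k_t=0$ if there is none. Define
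$$A_t=\lfloor c_t2^{-k_t}\rfloor,\qquad a_t=\lfloor2^{6w}P_t/A_t\rfloor.$$
Then $A_t<2^{2w}$ and $2^{3w}\le a_t\le2^{6w}$, and
$$A_t2^{k_t}=c_t\big(1-O(2^{-w})\big),\qquad A_ta_t=2^{6w}P_t\big(1-O(2^{-w})\big). \tag{8}$$
Since $\sum_tA_ta_t\le2^{6w}$, we can assign to the admissible types disjoint intervals of lengths $A_ta_t$ in $[2^{6w}]$.

*The decoder.* Write the input as $R=(y_1,\dots,y_L,R')$, where each $y_i$ has $6w$ bits. This is possible because $6wL=o(n)$. The decoder has four steps.

1. Find the type $t_i$ whose interval contains $y_i$. Write the position of $y_i$ in that interval as a pair $(u_i,z_i)\in[A_{t_i}]\times[a_{t_i}]$.
2. Use Lemma 4 to turn $(z_1,\dots,z_L)$ into a string of $m_L$ bits and a digit $e\in[s_L]$. This recovers the randomness not spent on choosing the types.
3. Append $R'$ to this string. Cut the result into pieces $g_i$ of lengths $k_{t_i}$ and a tail of length $j$.
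4. Output the blocks of types $t_i$ and ranks $u_i2^{k_{t_i}}+g_i$. As the second component, output $e$, written in $3w$ bits, followed by the tail padded with zeros.

*The encoder.* It computes the types of the blocks of $X$ and reverses these steps. It takes $e$ to be the first $3w$ bits of $\Omega$ reduced modulo $s_L$, and the tail to be the next $j$ bits. On inputs where a step is undefined, either map may return anything.

*Speed.* Step 1 needs a table of interval boundaries and of the numbers $A_t,a_t,k_t$ and approximations of $\log a_t$. It has at most $(b+1)^d$ entries of $O(w)$ bits, and is shared within windows of $(b+1)^d$ blocks. In each window we sort the queries together with the entries, copy to each query the last preceding entry by a prefix computation, and sort back. The encoder's look-up by type works in the same way. These operations, counting types and Lemma 3 all fall under Lemma 2(b). The remaining operations are fast by Lemmas 2(a), 2(c) and 4.

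*Correctness.* Call $\mathbf t=(t_1,\dots,t_L)$ *typical* if all its entries are admissible and $\mathcal I:=-\sum_i\log p^{t_i}$ satisfies $|\mathcal I-nh|\le\sqrt n\,\lambda$. By a union bound and Hoeffding's inequality, the types of $X$ are typical except with probability
$$L(b+1)^d2^{-w}+2e^{-\Omega(\lambda^2)}=\eta.$$
Equation (8) gives $\log a_t-6w-k_t=\log p^t+O(2^{-w})$. The tail therefore has length
$$j=m_L+K-6wL-\sum_ik_{t_i}=K-\mathcal I-O(w),$$
which lies between $0$ and $4\sqrt n\,\lambda$ for typical $\mathbf t$.

Fix such a $\mathbf t$, and let $\mathcal R_{\mathbf t}$ be the set of inputs for which step 1 returns $\mathbf t$. Steps 1 and 3 are bijections. Steps 2 and 4 are near-bijections, by Lemma 4 and (8). Together they give a near-bijection
$$\mathcal R_{\mathbf t}\;\longleftrightarrow\;\{\text{strings with block types }\mathbf t\}\times[s_L]\times\{0,1\}^j.$$
Conditioned on $\mathbf t$, the string $X$ and the tail are uniform and $e$ is within $O(2^{-w})$ of uniform, all independently. Hence (ii) holds, and $R$ is conditionally within $\eta$ of uniform on $\mathcal R_{\mathbf t}$. Finally, the sets $\mathcal R_{\mathbf t}$ are disjoint, and (8) gives $2^{-K}|\mathcal R_{\mathbf t}|=(1-\eta)\prod_iP_{t_i}$. Averaging over $\mathbf t$ proves (i). ∎

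## 5. The Work Extraction Protocol

We now prove Theorem 2. The battery is processed in a fixed number of groups, and while one group is converted, the others are temporarily cooled to serve as workspace.

Let $p$ and $q$ be the spectra of $\sigma$ and $\sigma'$, with common entropy $h$. If $h=0$ or $h=\log d$, the spectra coincide and single-cell rotations suffice, so assume $0<h<\log d$. After rotating each cell at the start and the end, the task is to convert $p^{\otimes N}$ into copies of $q$ by classical gates.

### 5.1 Workspace from algorithmic cooling

Only a constant yield of clean cells is needed. As in [14], it is obtained from parity checks on blocks of growing size.

**Lemma 6.** *For a non-uniform distribution $p$ there is $\kappa>0$ with the following property. On $m$ independent cells with distribution $p$, where $\sqrt n\le m\le n$, an ancilla-free classical circuit of depth $O(\lambda)$ makes at least $\kappa m$ designated cells all equal to 0, with probability $1-\eta$.*

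*Proof.* Fix a small $\delta_0>0$. Since $p$ has entropy below $\log d$, there is a constant $b_0$ for which the $d^{b_0-1}$ most likely strings of length $b_0$ have total probability at least $1-\delta_0$. One classical gate maps them to the strings beginning with 0. This gives independent *units* of $b_0$ cells, each with one designated cell that is non-zero with probability at most $\delta_0$.

In round $r=0,1,\dots$, put $g=(r+2)^2$ and merge the units in sets of $g^2$. Arrange their designated cells into $g\times g$ arrays $(x_{il})_{i,l\in[g]}$, taking one cell from each unit, so that the entries of an array are independent. For $i,l\ge1$, perform the following three stages modulo $d$:
$$x_{i0}\leftarrow x_{i0}+\sum_{l\ge1}x_{il},\qquad x_{0l}\leftarrow x_{0l}+\sum_{i\ge1}x_{il},\qquad x_{il}\leftarrow x_{il}-x_{i0}\,\mathbf 1[x_{0l}\ne0].$$
This takes $O(g^2)$ gates on at most three cells. If the array had at most one non-zero entry, all entries with $i,l\ge1$ are now zero. These are the new designated cells, and each is non-zero with probability
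$$\delta_{r+1}\le(r+2)^8\delta_r^2.$$

The series $\sum_r2^{-r}\log(r+2)$ converges, so a sufficiently small $\delta_0$ ensures $\delta_r\le2^{-2^r}$. After $\lceil2\log\lambda\rceil$ rounds the error per cell is at most $2^{-w}$. The depth is $(\log\lambda)^{O(1)}$, and a unit contains $n^{o(1)}$ cells, so at least half of the $m$ cells lie in complete units. The designated fraction of a unit is at least
$$b_0^{-1}\prod_{r\ge0}\big(1-(r+2)^{-2}\big)^2=\frac1{4b_0}.$$
A union bound proves the lemma with $\kappa=1/(8b_0)$. ∎

### 5.2 Conversion between states of equal entropy

First suppose that clean cells are available. Let $X\sim p^{\otimes n}$ be the content of one group. Take $J\lambda^2$ further *seed* cells with distribution $p$, and fix a letter $a$ with $0<p_a<1$. Define each bit of $\Omega$ as the parity of the number of occurrences of $a$ in its own set of $\lambda^2$ seed cells. Then $\Omega$ is a fast function of the seed, and is within $J|1-2p_a|^{\lambda^2}=\eta$ of uniform.

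The group is converted in four strokes.

1. Compute $R=\mathrm{Enc}_p(X,\Omega)$ in a clean register.
2. Erase $X$ by running backwards the circuit for the first component of $\mathrm{Dec}_p(R)$.
3. Compute $(Y,\Omega')=\mathrm{Dec}_q(R)$. Write $Y$ into the emptied group and $\Omega'$ into $J$ clean cells.
4. Erase $R$ by running backwards the circuit for $\mathrm{Enc}_q(Y,\Omega')$.

By Lemma 5 for $p$, stroke 2 succeeds with probability $1-\eta$, and $R$ is within $\eta$ of uniform. By Lemma 5 for $q$, a uniform $R$ is in turn within $\eta$ of an encoded sample of $q^{\otimes n}$. Hence $Y$ is within $\eta$ of $q^{\otimes n}$, and stroke 4 succeeds with probability $1-\eta$. The strokes have depth $O(\lambda)$. Apart from the register $\Omega'$, they use at most $C_0n$ clean cells, for some constant $C_0$, and return them clean on success.

To supply these cells, choose $\kappa$ valid for both $p$ and $q$ in Lemma 6. Put $G=\lceil C_0/\kappa\rceil+1$ and $\lambda=\lceil\log N\rceil$. Form $G$ groups of $n$ cells, and give each group a reserve of $J\lambda^2+\lceil J/\kappa\rceil$ cells. Taking $n$ to be the largest multiple of $b$ for which this fits leaves $O(\sqrt N\log^3N)$ cells outside the groups.

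The groups are converted one after another. For the current group, the first part of its reserve is the seed, and the second part is cooled to provide the register $\Omega'$. Each of the other groups is cooled with the circuit for $q$ if it has been converted, and with the circuit for $p$ otherwise. This gives at least $(G-1)\kappa n\ge C_0n$ clean cells. We run the four strokes and then undo the cooling of the other groups.

Suppose that the groups and unused reserves have the intended product distribution before this stage. Except with probability $\eta$, the cooling and all strokes succeed, and the other groups are restored exactly. The output $Y$ is then a function of the current group and its seed alone. The groups and unused reserves are therefore within $\eta$ of the intended product distribution afterwards. Errors add over the $G$ stages, and $G$ is constant, so the total error is $\eta$ and the total depth is $O(\log N)$.

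Corollary 3 follows by stopping halfway. For qubits, replace strokes 3 and 4 by swapping $R$ into the first $K$ cells of the emptied group. The other $n-K=n(1-h)-O(\sqrt n\,\lambda)$ cells are zero with probability $1-\eta$. Choosing $\kappa\le(1-h)/2$, they serve directly as workspace in the later stages.

### 5.3 Two-body gates without entanglement

It remains to realise the classical gates by two-body interactions. We combine the single-cell transpositions of [4] with a $d$-level version of the controlled-gate construction of [24].

Every classical gate is a bounded product of transpositions of strings that differ in one cell. Such a transposition applies a unitary $e^{iZ}$ to a target cell if $m$ control cells have prescribed values. We show by induction on $m$ that any such controlled unitary can be built from boundedly many two-cell gates with the following property: if the controls start in basis states and the target in any pure state, the state is a product at all times.

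For $m\le1$, evolve under $-Z$ or $-|a\rangle\langle a|\otimes Z$. For $m>1$, let $x$ be the value of the last control and $a$ its prescribed value. Let $\chi\in\{0,1\}$ indicate whether the other controls have their prescribed values. Choose $f:\mathbb Z_d\to\mathbb R$ with
$$f(x+1)-f(x)=\mathbf 1[x=a]-1/d,$$
which is possible because the right side sums to zero. Apply, in this order,
$$e^{-if(x)Z},\qquad x\leftarrow x+\chi,\qquad e^{if(x)Z},\qquad x\leftarrow x-\chi,\qquad e^{i\chi Z/d}.$$
The first and third operations are generated by two-cell Hamiltonians that are diagonal in $x$. The others have $m-1$ controls and are covered by induction. Each operation starts with its controls in basis states, so none creates entanglement. The net effect on the target is $e^{i\chi\mathbf 1[x=a]Z}$, as required.

This increases the depth by a constant factor. After the initial rotations the battery is a mixture of basis states, each of which remains a product state throughout. The battery is therefore fully separable at all times. This completes the proofs of Theorems 1 and 2. ∎

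## 6. Discussion and Open Questions

We have determined, up to a constant factor, the depth needed to approach the Alicki–Fannes bound with two-body gates. At fixed control strength, the best power per cell at deficit $\epsilon$ falls only as $1/\log(1/\epsilon)$, and a protocol that never entangles the cells attains this order. The link between entanglement and power suggested in [1, 4] is thus limited to a constant factor in this setting. This is consistent with the speed-ups of [4, 5], which treat an $N$-body operation as a single step.

One open issue is the size of that constant. The exponents on the two sides of (2) differ, and the constants of our protocol are large and depend on the state. The result identifies a scaling law and is not an experimental proposal. Entanglement might still improve the exponent.

Another concerns the control model. The lower bound relies on strict light cones. It does not cover continuous-time Hamiltonians in which each cell couples weakly to very many others at once, and it would be interesting to know whether these can beat $\log(1/\epsilon)$.

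Finally, the protocol uses $O(\log(1/\epsilon))$ gates per cell, whereas the lower bound constrains only the depth. Whether a number of gates per cell independent of $\epsilon$ suffices is not settled here. Neither are the cases of noisy gates and of correlated initial states.
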